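\documentclass[11pt,aps,prd,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Exact phase diagram of hot two-flavor quark matter with chiral and
diquark condensates in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The massless two-flavor Nambu--Jona-Lasinio (NJL) model with scalar and
diquark couplings $G_S$ and $G_D$ is considered at temperature $T$,
chemical potential $\mu$ and magnetic field $eB$. The condensates may
depend on all three spatial coordinates, and no ansatz is made for them.
Above the threshold field, where only the lowest Landau level (LLL) lies
below the cutoff, the mean field potential of the charged quarks is
minimized exactly. For $G_D\le 3G_S/2$ the diquark condensate vanishes
identically. The only ordered state is a chiral spiral of wave number
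$2\mu$, which melts in a second order transition at a temperature
independent of $\mu$. In an ordinary magnetic field this solution includes
all quarks. In a rotated field one quark is neutral, and its effect is
bounded from both sides. For standard parameters it follows that the
two-flavor color superconducting (2SC) phase and all first order lines of
the homogeneous phase diagram are preempted above the threshold.
\end{abstract}
\maketitle

\section{Introduction}
\noindent
Strong magnetic fields, such as those expected in magnetars and in
noncentral heavy ion collisions, act on quark matter in several ways. They
catalyze chiral symmetry breaking ($\chi$SB) \cite{gms}, modify color
superconducting (CSC) gaps \cite{fim}, and favor condensates that are
modulated along the field \cite{son,frolov}. This paper deals with the
competition among these three effects in the two-flavor NJL model.

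For constant condensates, the $(T,\mu,eB)$ phase diagram was computed
numerically by Fayazbakhsh and Sadooghi \cite{fs}, following their study at
$T=0$ \cite{fs0}. They found $\chi$SB, CSC and normal phases, separated by
first and second order lines. They also found a threshold near
$0.5$~GeV$^2$, beyond which the LLL controls the dynamics and the field
offsets part of the effect of $T$ and $\mu$. Later work added quark masses
and neutrality conditions \cite{mandal,coppola} and improved the
regularization \cite{allen,azeredo} (see \cite{reviews} for reviews). The
condensates were kept constant in all of these computations.

Without diquarks, a magnetic field is known to favor a chiral spiral, also
called the magnetic dual chiral density wave \cite{frolov,tatsumi,mdcdw}.
The mechanism is that of the $(1+1)$-dimensional chiral Gross--Neveu model,
where a local chiral rotation removes $\mu$ \cite{thies}. The competition
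of modulated chiral condensates with 2SC pairing has been studied at $B=0$
\cite{sadzikowski,lakaschus,mu}, and a related problem at $B\neq0$ in the
effective theory of QCD-like matter \cite{brauner}. Closest to our work is
that of Ebert \textit{et al.} \cite{ebert}, who showed, among single plane
waves, that the spiral can suppress superconductivity in a
$(1+1)$-dimensional model. These NJL studies rest on an ansatz or on an
expansion in the condensate, as does the recent stability analysis of
\cite{deng}. They therefore cannot identify the absolute minimum of the
thermodynamic potential.

In the present paper we determine this minimum in the strong field regime.
We derive a lower bound on the potential that holds for arbitrary
$\sigma(\mathbf r)$, $\vec\pi(\mathbf r)$ and $\Delta(\mathbf r)$, and find
all minimizers that attain it in the LLL. The method, concavity of the free
energy in the \emph{square} of the Hamiltonian, is borrowed from the
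treatment of the Peierls chain by Kennedy and Lieb \cite{kl} (see
\cite{gontier} for $T>0$). The resulting phase diagram differs
qualitatively from that of \cite{fs}. The effect of $\mu$ on the gaps is
compensated completely, all transitions are continuous, and diquarks
condense only if $G_D>3G_S/2$, twice the usual value. To our knowledge,
neither a minimization without ansatz nor the competition between the
spiral and 2SC pairing has been worked out before in the magnetized NJL
model.

The paper is arranged as follows. Section II defines the model and states
the lower bound. In Sec.~III.A the condensates are determined. In
Sec.~III.B the phase diagrams are described and compared with those of
\cite{fs}. Section IV contains our conclusions. The longer derivations are
given in Apps.~A and B.

\section{Magnetized quark matter with space dependent condensates}
\subsection{The model}
\noindent
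We start from the Lagrangian density used in \cite{fs},
\begin{equation}
\mathcal L=\bar\psi\big[i\gamma^\nu(\partial_\nu-ieQA_\nu)+\mu\gamma^0\big]\psi
+G_S\big[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2\big]
+G_D\big|i\bar\psi^C\varepsilon_f\epsilon^3_c\gamma_5\psi\big|^2 ,
\end{equation}
where $\varepsilon_f$ and $\epsilon_c^3$ are antisymmetric in the flavors
$u,d$ and in the colors $r,g$. We take $\mu\ge0$ and a constant field
$eB>0$ along the $z$ axis. Two charge matrices $Q$ are considered:
\begin{center}
\begin{tabular}{c|cccc}
\hline\hline
 &$\ u_r,u_g\ $&$\ d_r,d_g\ $&$\ u_b\ $&$\ d_b\ $\\ \hline
rotated field&$1/2$&$-1/2$&$1$&$0$\\
ordinary field&$2/3$&$-1/3$&$2/3$&$-1/3$\\ \hline\hline
\end{tabular}
\end{center}
The first row is the photon--gluon mixture of \cite{fs}, under which the
diquark is neutral.\footnote{In this case $e$ is the coupling called
$\tilde e$ in \cite{fs}.} The second is the electromagnetic field. In both
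cases each color $c$ forms a doublet with charges $(q_c,q_c-1)$.

Let $\sigma$, $\vec\pi$ and $\Delta$ be the meson and diquark mean fields.
They are static and bounded. We take them to be periodic, up to gauge
transformations, with respect to an arbitrarily large box with quantized
magnetic flux. They are otherwise unrestricted. On a doublet we define
\begin{equation}
h(q)=\boldsymbol\alpha\cdot\big[\mathbf p-e\,\mathrm{diag}(q,q-1)\mathbf A\big],
\qquad M=\gamma^0(\sigma+i\gamma_5\vec\tau\cdot\vec\pi).
\end{equation}
Since $C\gamma_5\propto\gamma^1\gamma^3$, the diquark term pairs a red
state with the green state obtained from it by time reversal and the flavor
rotation $i\tau_2$. This map leaves $M$ invariant and turns $h(q)$ into
$h(1-q)$. In the Nambu--Gorkov basis of red particles, green holes and blue
particles, the one-particle Hamiltonian is thus $\cH=\cH_0+V$, with
\begin{equation}\label{ham}
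\cH_0=\begin{pmatrix}h(q_r)-\mu&0&0\\0&\mu-h(1-q_r)&0\\0&0&h(q_b)-\mu\end{pmatrix},
\qquad
V=\begin{pmatrix}M&\Delta&0\\ \Delta^*&-M&0\\0&0&M\end{pmatrix}.
\end{equation}
The cross terms cancel in the square of $V$,
\begin{equation}\label{V2}
V^2=\mathrm{diag}\big(M^2+|\Delta|^2,\ M^2+|\Delta|^2,\ M^2\big),
\qquad M^2=\sigma^2+\vec\pi^{\,2}.
\end{equation}
We denote the spatial averages of these quantities by
\begin{equation}
X=\langle\sigma^2+\vec\pi^{\,2}\rangle,\qquad Y=\langle|\Delta|^2\rangle,
\qquad U=\langle V^2\rangle=\mathrm{diag}(X+Y,\,X+Y,\,X).
\end{equation}

\subsection{Thermodynamic potential}
\noindent
A level of energy $\varepsilon$ contributes
$\varepsilon/2-L(\varepsilon^2)/2$ to the free energy, where
\begin{equation}
L(w)=2T\ln\Big(2\cosh\frac{\sqrt w}{2T}\Big),\qquad
L'(w)=\frac{\tanh(\sqrt w/2T)}{2\sqrt w}.
\end{equation}
At $T=0$, $L(w)=\sqrt w$. The function $L$ is increasing and strictly
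concave. The sum of the terms $\varepsilon/2$ does not depend on the
condensates. Measured from the normal phase, the mean field potential is
\begin{equation}\label{Omega}
\Omega=\frac{X}{4G_S}+\frac{Y}{4G_D}
-\frac12\Tr\Big[L\big((P\cH P)^2\big)-L(\cH_0^2)\Big].
\end{equation}
Here $P$ projects on the states below the cutoff, and $\Tr$ is the trace
per unit volume over these states.

A momentum cutoff is not invariant under local chiral rotations, so one
must specify the frame in which it is imposed. In each block of
(\ref{ham}) we set
\begin{equation}\label{P}
P=R_\eta\,\theta(\Lambda^2-h^2)\,R_\eta^\dagger,\qquad
R_\eta=e^{i\eta z\Gamma},\qquad \Gamma=\tau_3\gamma_5 .
\end{equation}
This projector is a function of $h^2$, $p_3$ and $\Gamma$, and so commutes
with $\cH_0$. For $\eta=0$ and constant condensates in the rotated field,
(\ref{Omega}) is the potential of \cite{fs} with a sharp
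cutoff.\footnote{The analytical formulas of \cite{fs} use this cutoff. The
numerical results there use a smoothed step of width $0.05\Lambda$.} For a
spiral of wave number $2\eta$, (\ref{P}) is the customary cutoff in the
frame where the condensate is constant \cite{sadzikowski,mu}. The
subtraction in (\ref{Omega}) removes the spurious $\eta$ dependence of the
normal phase. To include both cases, we minimize over the real number
$\eta$ together with the condensates. Other prescriptions are discussed in
Sec.~III.B.3.

In App.~A.1 we show that every configuration satisfies
\begin{equation}\label{bound}
\Omega\ \ge\ \frac{X}{4G_S}+\frac{Y}{4G_D}
-\frac12\Tr\Big[L(\cH_0^2+U)-L(\cH_0^2)\Big],
\end{equation}
and that equality requires $[V,P]=0$. This holds for all $T$, $\mu$, $eB$
and $\eta$, with any number of Landau levels. In words, no condensate gains
more energy than a uniform gap at the Fermi surface with the same mean
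square.

\section{Analytical results}
\noindent
In the $n$th Landau level of a quark with charge $q$ one has
$h^2\ge2n|q|eB$. All levels with $n\ge1$ therefore lie beyond the cutoff
when $eB$ exceeds
\begin{equation}
eB_t=\Lambda^2\quad\text{(rotated field)},\qquad
eB_t=\tfrac32\Lambda^2\quad\text{(ordinary field)}.
\end{equation}
The parameters of \cite{fs} are
\begin{equation}\label{par}
\Lambda=0.6533~\text{GeV},\qquad G_S=5.0163~\text{GeV}^{-2},\qquad
G_D=\tfrac34G_S .
\end{equation}
They give $eB_t=0.43$ and $0.64$~GeV$^2$. The first value is the sharp
cutoff version of the threshold found in \cite{fs}.\footnote{The role of
Landau levels crossing the cutoff was pointed out in \cite{allen}.} By the
\emph{LLL model} we mean (\ref{Omega}) for $eB>eB_t$, restricted to the
charged quarks. In the ordinary field this is the whole model. In the
rotated field it omits $d_b$, which is restored in Sec.~III.B.2.

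Our results are expressed through the integrals
\begin{equation}
S_a(w)=\int_0^a\!dk\,\big[L(k^2+w)-L(k^2)\big],\qquad
I_a(w)=2S_a'(w)=\int_0^a\!dk\,\frac{\tanh(\sqrt{k^2+w}/2T)}{\sqrt{k^2+w}} .
\end{equation}
The index is dropped when $a=\Lambda$. The function $I_a$ decreases
strictly with $w$ and with $T$, so that $S_a$ is strictly concave. At $T=0$
one has $I_a(w)=\mathrm{arsinh}(a/\sqrt w)$. We also write
\begin{equation}
H(\lambda)=\int_0^\lambda dt\,\frac{\tanh t}{t},\qquad
\kappa_S=\frac{\pi^2}{G_S\,eB},\qquad\kappa_D=\frac{\pi^2}{G_D\,eB},
\end{equation}
so that $I_a(0)=H(a/2T)$.

\subsection{The condensates as functions of $(\mu,T,eB)$}
\subsubsection{The space dependence of the condensates}
\noindent
In the LLL model, (\ref{bound}) leads to (see App.~A.2)
\begin{equation}\label{F}
\Omega\ \ge\ F(X,Y)\equiv\frac{X}{4G_S}+\frac{Y}{4G_D}
-\frac{eB}{2\pi^2}\big[S(X)+2S(X+Y)\big].
\end{equation}
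The function $F$ does not contain $\mu$. It is strictly convex and tends to
infinity with $X+Y$. It therefore has exactly one minimum in $X,Y\ge0$,
which we call $(m^2,\Delta_0^2)$. Our main result is the following.

\emph{In the rotated field for all couplings, and in the ordinary field for
$G_D\le3G_S/2$, the absolute minimum of $\Omega$ in the LLL model is
$F(m^2,\Delta_0^2)$. It is attained, with $\eta=\mu$, by}
\begin{equation}\label{spiral}
\sigma+i\pi_3=m\,e^{-2i\mu z+i\varphi},\qquad \pi_1=\pi_2=0,\qquad
\Delta=\Delta_0e^{i\varphi'},
\end{equation}
\emph{with constant phases $\varphi,\varphi'$, and by no other
condensates.}

The proof is given in App.~A.3. In particular, real kink crystals, two- and
three-dimensional lattices, charged pion condensates, crystalline diquark
condensates and vortex lattices all have a higher potential.

It remains to find $m$ and $\Delta_0$. From (\ref{F}),
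\begin{equation}\label{dF}
\frac{4\pi^2}{eB}\frac{\partial F}{\partial X}=\kappa_S-I(X)-2I(X+Y),\qquad
\frac{4\pi^2}{eB}\frac{\partial F}{\partial Y}=\kappa_D-2I(X+Y).
\end{equation}
By convexity, a point is the minimum if and only if each derivative is
nonnegative and vanishes whenever its variable is positive.

\subsubsection{The amplitudes for $G_D\le3G_S/2$}
\noindent
Here $\kappa_D\ge2\kappa_S/3$. Define $T_c$ by
\begin{equation}\label{Tc}
H\Big(\frac{\Lambda}{2T_c}\Big)=\frac{\pi^2}{3G_S\,eB}.
\end{equation}
For $T<T_c$ let $m$ be the positive solution of $I(m^2)=\kappa_S/3$, and
for $T\ge T_c$ let $m=0$. At $(m^2,0)$ the condition on
$\partial F/\partial X$ then holds. So does the condition on
$\partial F/\partial Y$, because $2I(m^2)\le2\kappa_S/3\le\kappa_D$. Hence
\begin{equation}\label{m0}
\Delta_0=0\quad\text{for all }T\text{ and }\mu,\qquad
m(T=0)=\frac{\Lambda}{\sinh(\kappa_S/3)} .
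\end{equation}
Both partial derivatives of $I$ are finite and negative at $w=0$, $T=T_c$.
Thus $m^2$ vanishes linearly in $T_c-T$, and the transition is of second
order.

\subsubsection{The amplitudes for $G_D>3G_S/2$}
\noindent
In this case, which we consider for the rotated field,
$\kappa_S-\kappa_D>\kappa_D/2$. Two temperatures $T_1<T_2$ are defined by
\begin{equation}\label{T12}
H\Big(\frac{\Lambda}{2T_1}\Big)=\kappa_S-\kappa_D,\qquad
H\Big(\frac{\Lambda}{2T_2}\Big)=\frac{\kappa_D}{2}.
\end{equation}
Substitution in (\ref{dF}) shows that the minimum is given by
\begin{equation}
\begin{array}{lll}
T<T_1:&\quad I(m^2)=\kappa_S-\kappa_D,&\quad I(m^2+\Delta_0^2)=\kappa_D/2,\\
T_1\le T<T_2:&\quad m=0,&\quad I(\Delta_0^2)=\kappa_D/2,\\
T\ge T_2:&\quad m=0,&\quad\Delta_0=0.
\end{array}
\end{equation}
Below $T_1$ the spiral and the diquark condensate coexist. Both transitions
are continuous.

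The critical ratio $3/2$ arises because the spiral opens a gap for three
colors and the diquark for only two. The same ratio is known from the
vacuum at $B=0$ \cite{zhou}. In the LLL it persists at every $\mu$.

\subsection{Phase diagrams above the threshold field}
\subsubsection{The $T-\mu$, $T-eB$ and $\mu-eB$ phase diagrams of the LLL model}
\noindent
For $G_D\le3G_S/2$, Eq.~(\ref{Tc}) is the entire phase diagram. In the
$T-\mu$ plane, a horizontal second order line separates the spiral from the
normal phase. In the $T-eB$ plane there is one rising curve, the same for
all $\mu$. In the $\mu-eB$ plane the spiral fills the region
$eB>\pi^2/[3G_SH(\Lambda/2T)]$. The chemical potential changes only the
pitch of the spiral.

For $G_D>3G_S/2$ the line splits into the two lines (\ref{T12}). The
normal, spiral, CSC and coexistence phases meet at $G_D=3G_S/2$, $T=T_c$.

\subsubsection{The phase diagram including the neutral quark}
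\noindent
We now restore $d_b$, so that the quark content is exactly that of
\cite{fs}. Let $eB>\Lambda^2$ and $G_D\le3G_S/2$. As shown in App.~B.1,
every configuration obeys $\Omega\ge F_+(X,Y)$, and
\begin{equation}\label{sand}
\min F_+\ \le\ \inf\Omega\ \le\ \min F,\qquad
F_+(X,Y)\equiv F(X,Y)-\frac{\Lambda^2}{\pi^2}S_{\Lambda/3}(X).
\end{equation}
Both bounds are independent of $\mu$. Define $T_+>T_c$ by
\begin{equation}\label{Tp}
3eB\,H\Big(\frac{\Lambda}{2T_+}\Big)+2\Lambda^2H\Big(\frac{\Lambda}{6T_+}\Big)
=\frac{\pi^2}{G_S}.
\end{equation}
The consequences for the phase diagram of \cite{fs} are these.

(i) \emph{The CSC phase is absent at all $T$ and $\mu$.} If
$\sigma=\vec\pi=0$ and $\Delta(\mathbf r)$ is any nonzero function, then
$\Omega\ge F(0,Y)>\min F\ge\inf\Omega$. The middle inequality is strict
because the unique minimum of $F$ has $Y=0$.

(ii) \emph{The normal phase is not the minimum for $T<T_c$, and is the only
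minimum for $T\ge T_+$.} In the first case $\min F<0$. In the second, both
derivatives of the strictly convex function $F_+$ are nonnegative at the
origin. The temperature at which order disappears thus lies between $T_c$
and $T_+$ for every $\mu$.

(iii) \emph{The homogeneous $\chi$SB state of \cite{fs} is not the minimum
for $0<\mu<\Lambda$.} This instability is known from models without
diquarks \cite{frolov,tatsumi}. We verify it for (\ref{Omega}) in App.~B.2.

(iv) \emph{For the parameters (\ref{par}), all first order lines between
the three homogeneous phases are preempted.} We prove in App.~B.3 that
these lines lie at $T<T_c$. On each of them one of the coexisting phases is
the CSC or the normal phase, and by (i) and (ii) the spiral lies strictly
lower. The same is true of the triple point.

(v) \emph{Any admixture of diquarks is bounded.} All configurations with
$\Omega\le\min F$ satisfy (see App.~B.1)
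\begin{equation}\label{Ybound}
\Big(\frac1{4G_D}-\frac1{6G_S}\Big)\langle|\Delta|^2\rangle\le
\frac{G_S\Lambda^4}{\pi^4}\Big(eB+\frac{2\Lambda^2}{9}\Big).
\end{equation}
By (\ref{m0}), $m(T=0)$ grows linearly at large $eB$. For $G_D<3G_S/2$ the
ratio $\langle|\Delta|^2\rangle/m^2(T=0)$ is therefore
$\mathcal O(\Lambda^2/eB)$. Near the threshold this bound is weak.

\begin{table}[hbt]
\begin{tabular}{c|ccc|cc}
\hline\hline
$\quad eB\quad$&$\quad T_c\quad$&$\quad T_+\quad$&$\quad\mu_*\quad$&
\ critical point \cite{fs}\ &\ triple point \cite{fs}\ \\ \hline
$0.5$&$203$&$264$&$565$&$(278,156)$&$(331,52)$\\
$0.6$&$260$&$317$&$521$&$(314,189)$&$(377,68)$\\
$0.7$&$315$&$370$&$479$&$(347,245)$&$(429,87)$\\
$0.8$&$369$&$422$&$441$&$(398,271)$&$(479,104)$\\ \hline\hline
\end{tabular}
\caption{Values of (\ref{Tc}), (\ref{Tp}) and (\ref{mustar}) for the
parameters (\ref{par}). The last two columns quote the points $(\mu,T)$
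from Table~I of \cite{fs}, where the triple point is called tricritical.
The field is given in GeV$^2$ and all other entries in MeV.}\label{tab}
\end{table}

Table~\ref{tab} shows the size of the effect. At $eB=0.5$~GeV$^2$ and
$\mu=400$~MeV, for example, the homogeneous computation gives normal matter
already at $T=70$~MeV \cite{fs}. Statement (ii) shows that order persists
up to at least $203$~MeV.

\subsubsection{Other regularizations and weaker fields}
\noindent
The solution of Sec.~III.A does not depend on the freedom to vary $\eta$.
One may instead keep the whole LLL and cut off the proper time integral,
which requires no choice of frame. Then $L$ is replaced by
\begin{equation}
L_\Lambda(w)=-\frac1{2\sqrt\pi}\int_{1/\Lambda^2}^\infty
\frac{dt}{t^{3/2}}\,\vartheta(t)\,e^{-tw},\qquad
\vartheta(t)=\sum_{\ell=-\infty}^{\infty}(-1)^\ell e^{-\ell^2/4tT^2}.
\end{equation}
The Jacobi function $\vartheta$ is positive and decreases with $T$. Hence
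$L_\Lambda$ is increasing and strictly concave, and its exponential decay
makes all traces converge. The derivation of (\ref{F}) and its saturation
by (\ref{spiral}) are unchanged, now with
$I(w)=\frac12\int_{1/\Lambda^2}^\infty dt\,\vartheta(t)e^{-tw}/t$. The
phases, the ratio $3/2$ and the independence of $\mu$ are therefore the
same.

One may also freeze the cutoff at $\eta=0$. This works against the spiral,
since only a layer of width $\Lambda-\mu$ remains above the Fermi points.
Take the rotated field with all quarks and Landau levels, any $eB>0$, and
$\mu<\Lambda$. In App.~B.4 we show that the homogeneous CSC state is
unstable against an infinitesimal spiral whenever
\begin{equation}\label{inst}
I_{\Lambda-\mu}(0)+2I_{\Lambda-\mu}(|\Delta|^2)>\kappa_S .
\end{equation}
At $T=0$ the first term is infinite. This is the Peierls divergence
discussed in \cite{deng}, here due to the unpaired quark $u_b$. The pure
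CSC state is thus unstable at $T=0$ even below the threshold, although the
induced spiral may be very small there. Above the threshold, (\ref{inst})
holds at \emph{every} temperature at which the CSC state exists, provided
that
\begin{equation}\label{mustar}
\mu\le\mu_*\equiv\Lambda\tanh\Big(\frac{\kappa_D}{2}-\frac{\kappa_S}{3}\Big).
\end{equation}
At $eB=0.5$~GeV$^2$ this covers most of the CSC range
$350\lesssim\mu\lesssim600$~MeV discussed in \cite{fs}. At stronger fields
$\mu_*$ decreases (see Table~\ref{tab}).

\section{Concluding remarks}
\noindent
We have minimized the mean field potential of the magnetized two-flavor NJL
model over space dependent meson and diquark condensates. In the LLL the
problem reduces exactly to the convex function (\ref{F}) of two variables.
For $G_D\le3G_S/2$, the three phases and the first order lines of the
homogeneous treatment are replaced by the chiral spiral (\ref{spiral}) and
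the single second order surface (\ref{Tc}). The reason is that Cooper
pairing loses its usual advantage. In three dimensions it alone can gap the
whole Fermi surface at weak coupling. In the LLL the spiral does so equally
well, and for all three colors.

For the ordinary field and $G_D\le3G_S/2$ the solution above the threshold
is complete. For the rotated field with the neutral quark it is not. There
we have excluded the CSC phase and the homogeneous first order lines, and
enclosed the transition temperature. We have not found the exact minimizer
or the order of the transition, and a diquark admixture compatible with
(\ref{Ybound}) remains possible.

All results refer to massless quarks with a common chemical potential, in
the mean field approximation. It would be useful to include quark masses
and electric neutrality, and to treat the regularizations of
\cite{allen,azeredo}, in which higher Landau levels never decouple
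completely. Since (\ref{bound}) holds for any number of Landau levels, it
can also be used to assess an ansatz below the threshold.

\appendix
\section{The absolute minimum of the thermodynamic potential}
\subsection{The lower bound}
\noindent
All operators below commute with the magnetic translations by the periods
of the box. On the range of $P$ they decompose into finite matrices labeled
by a Bloch momentum, and $\Tr$ is the integral of the matrix traces. Matrix
inequalities therefore apply to $\Tr$.

We use Klein's inequality. For nonnegative matrices $K$ and $A$, with
eigenvalues $k_i,a_j$ and eigenvectors $|i\rangle,|j\rangle$, concavity of
$L$ gives
\begin{equation}\label{klein}
\mathrm{tr}\big[L(A)+L'(A)(K-A)-L(K)\big]
=\sum_{i,j}|\langle i|j\rangle|^2\big[L(a_j)+L'(a_j)(k_i-a_j)-L(k_i)\big]\ge0 .
\end{equation}
On the range of $P$ we choose $K=(\cH_0+PVP)^2$ and $A=\cH_0^2+U$. If $U$
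vanishes on a block, so does $V$, and that block can be dropped. We may thus
assume that $A$ is bounded away from zero, and $L'(A)$ is finite also at
$T=0$. Using $(PVP)^2=PV^2P-PV(1-P)VP$, we obtain
\begin{eqnarray}
\Tr\,L(K)-\Tr\,L(A)&\le&2\,\Tr\big[L'(A)\cH_0PVP\big]
+\Tr\big[L'(A)P(V^2-U)P\big]\nonumber\\
&&-\,\Tr\big[L'(A)PV(1-P)VP\big].
\end{eqnarray}

The first trace vanishes. Indeed, $L'(A)\cH_0P$ commutes with $\gamma_5$
and is block diagonal, whereas $M$ anticommutes with $\gamma_5$ and
$\Delta$ connects different blocks.

The second trace vanishes too. In each block $L'(A)P$ commutes with all
magnetic translations, so its kernel at coinciding points is constant. By
(\ref{V2}), it is multiplied by a scalar function of zero average.

The third trace is nonnegative, which proves (\ref{bound}). Since
$L'(A)>0$, it vanishes only if $(1-P)VP=0$. As $V$ is Hermitian, this means
$[V,P]=0$.

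\subsection{Reduction to the lowest Landau level}
\noindent
For charge $q$ one has $h^2=(\mathbf p-qe\mathbf A)^2-qeB\Sigma_3$, where
$\Sigma_3=\gamma_5\alpha_3$. The LLL thus has $\Sigma_3=\mathrm{sgn}\,q$.
In every block of (\ref{ham}) the sign of a nonzero charge equals $\tau_3$.
On the LLL, therefore,
\begin{equation}\label{LLL}
h=\Gamma p_3,\qquad R_\eta^\dagger hR_\eta=h+\eta,\qquad
P=\theta(\Lambda-|h-\eta|).
\end{equation}
Each species has the density of states $|q|eB/2\pi^2$. The absolute charges
in each block add up to one, also in the blue block of the rotated field.
With $\nu=\mu-\eta$, a block with $U=w$ contributes to the right-hand side
of (\ref{bound}) the amount
\begin{equation}
-\frac{eB}{4\pi^2}\int_{-\Lambda-\nu}^{\Lambda-\nu}d\xi\,g_w(\xi),\qquad
g_w(\xi)=L(\xi^2+w)-L(\xi^2).
\end{equation}
For $w>0$, concavity of $L$ makes $g_w$ a strictly decreasing function of
$|\xi|$. The integral is thus largest when the interval is centered, that
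is at $\nu=0$ only, and then equals $2S(w)$. The sum over the three blocks
gives (\ref{F}).

\subsection{The case of equality}
\noindent
Take $\eta=\mu$ and the condensates (\ref{spiral}), with the constant phases
removed by global symmetries. Then $R_\mu^\dagger MR_\mu=m\gamma^0$, while
$R_\mu$ commutes with the diquark term. In the rotated field $q_r=1-q_r$,
so a constant $\Delta$ maps the LLL of one paired block onto that of the
other. In the ordinary field we need only $\Delta_0=0$, by (\ref{m0}). In
both cases $[V,P]=0$, and by (\ref{LLL})
\begin{equation}\label{rot}
R_\mu^\dagger\cH R_\mu=
\begin{pmatrix}D&\Delta_0&0\\ \Delta_0&-D&0\\0&0&D\end{pmatrix},\qquad
D=\Gamma p_3+m\gamma^0,\qquad|p_3|\le\Lambda .
\end{equation}
Since $D^2=p_3^2+m^2$, the square of (\ref{rot}) is $p_3^2+U$. Hence
$\Omega=F(m^2,\Delta_0^2)$, which by (\ref{F}) is the absolute minimum.

Conversely, consider any minimizer. Uniqueness of the minimum of $F$ gives
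$(X,Y)=(m^2,\Delta_0^2)$. If both vanish, all condensates vanish. Otherwise
Apps.~A.1 and A.2 give $[V,P]=0$ and $\eta=\mu$.

The charged pions conserve the spin. They map the LLL of $u_r$, with
$\Sigma_3=1$, to $d_r$ states with $\Sigma_3=1$, which lie outside the
range of $P$. Thus $\pi_1=\pi_2=0$.

Next, $V'=R_\mu^\dagger VR_\mu$ commutes with $\theta(\Lambda^2-h^2)$. On
the $u_r$ states with $\Sigma_3=1$, and for either chirality, this
projector has the kernel
\begin{equation}
p(\mathbf r,\mathbf r')=\Pi(\mathbf r_\perp,\mathbf r_\perp')\,
\frac{\sin\Lambda(z-z')}{\pi(z-z')},
\end{equation}
where $\Pi$ is a Gaussian times a phase. The commutator has the kernel
$[V'(\mathbf r)-V'(\mathbf r')]\,p(\mathbf r,\mathbf r')$, and $p$ is nonzero
almost everywhere. Hence $(\sigma+i\pi_3)e^{2i\mu z}$ is constant. In the
rotated field both paired blocks have the same kernel, so $\Delta$ is
constant as well. In the ordinary field $Y=0$ already gives $\Delta=0$.
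This proves (\ref{spiral}).

\section{The neutral quark and the homogeneous phases}
\noindent
This appendix refers to the rotated field. We use twice the following fact.
For a spiral of amplitude $m$ and constant $\Delta$, the operator $P\cH P$
splits into the $d_b$ sector and the separate Landau levels. Since
$L(\varepsilon^2)$ is convex in $\varepsilon$, the contribution of each
sector to $\Omega$ is concave in $m$. It is also even in $m$, because
conjugation with $\Gamma$ reverses $M$ and leaves $\cH_0$, $P$ and $\Delta$
unchanged. Therefore \emph{switching on $m$ cannot raise the contribution
of any sector}.

\subsection{Bounds on the contribution of $d_b$}
\noindent
Applied to $d_b$ in the configuration (\ref{spiral}), this fact gives
$\inf\Omega\le\min F$.

For the lower bound we estimate the $d_b$ term in (\ref{bound}). It equals
$-\frac12\int d\varepsilon\,\rho(\varepsilon)g_X(\varepsilon-\mu)$, where
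$\rho$ is the density of free $d_b$ states below the cutoff. For each
chirality the momenta fill a ball of radius $\Lambda$, centered at
$p_3=\pm\eta$, and the energies are $\pm|\mathbf p|$. The part of a sphere
$|\mathbf p|=|\varepsilon|$ inside this ball lies on the boundary of a
convex subset of the ball, so its area is at most $4\pi\Lambda^2$. Thus
\begin{equation}
\rho(\varepsilon)\le\frac{\Lambda^2}{\pi^2},\qquad
\int d\varepsilon\,\rho(\varepsilon)=\frac{2\Lambda^3}{3\pi^2}.
\end{equation}
Under these constraints $\int\rho\,g_X$ is largest when
$\rho=\Lambda^2/\pi^2$ on $|\varepsilon-\mu|\le\Lambda/3$. The $d_b$ term is
then at least $-(\Lambda^2/\pi^2)S_{\Lambda/3}(X)$. This proves
$\Omega\ge F_+$ and (\ref{sand}).

To obtain (\ref{Ybound}), note that $S(X)+2S(X+Y)\le3S(X+2Y/3)$ by
concavity, and that $S_{\Lambda/3}$ is increasing. Hence
\begin{equation}
F_+(X,Y)\ge F_+\big(X+\tfrac23Y,\,0\big)+\delta\,Y,\qquad
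\delta=\frac1{4G_D}-\frac1{6G_S}\ge0 .
\end{equation}
The minimum of $F_+$ is therefore at a point $(X_+,0)$, and
$\Omega\le\min F$ implies
\begin{equation}
\delta\,Y\le F(X_+,0)-F_+(X_+,0)
=\frac{\Lambda^2}{\pi^2}S_{\Lambda/3}(X_+)\le\frac{\Lambda^3\sqrt{X_+}}{3\pi^2},
\end{equation}
where $g_w\le\sqrt w$ was used. If $X_+>0$, it solves
$\pi^2/G_S=3eB\,I(X_+)+2\Lambda^2I_{\Lambda/3}(X_+)$. With
$I_a(w)\le a/\sqrt w$ this gives
$\sqrt{X_+}\le G_S\Lambda(3eB+2\Lambda^2/3)/\pi^2$, and (\ref{Ybound})
follows.

\subsection{Instability of the homogeneous $\chi$SB phase}
\noindent
Let $\sigma+i\pi_3=me^{-2i\eta z}$ with any $m>0$, and $\Delta=0$. With
$E=\sqrt{k^2+m^2}$ and $\nu=\mu-\eta$, the LLL contributes to $\Omega$
\begin{equation}\label{cdw}
-\frac{3eB}{4\pi^2}\int_0^\Lambda dk\sum_\pm
\Big[L\big((E\pm\nu)^2\big)-L\big((k\pm\nu)^2\big)\Big].
\end{equation}
After the rotation $R_\eta$, the $d_b$ Hamiltonian is
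$\boldsymbol\alpha\cdot\mathbf p+m\gamma^0-\eta\Sigma_3-\mu$ on the ball
$|\mathbf p|\le\Lambda$. Its contribution is differentiable at $\eta=0$. It
is even in $\eta$, as a spatial rotation that reverses the $z$ axis shows.
Consequently
\begin{equation}
\frac{d\Omega}{d\eta}\Big|_{\eta=0}
=\frac{3eB}{2\pi^2}\int_0^\Lambda dk\,\big[n(E)-n(k)\big],\qquad
n(E)=\frac{\sinh(\mu/T)}{\cosh(E/T)+\cosh(\mu/T)},
\end{equation}
with $n(E)=\theta(\mu-E)$ at $T=0$. Since $n$ decreases and $E>k$, this is
negative for $0<\mu<\Lambda$.

\subsection{Location of the homogeneous first order lines}
\noindent
Let $\eta=0$, $eB>\Lambda^2$ and $T\ge T_c$, with the parameters
(\ref{par}). There is no CSC phase, because $F(0,Y)>0$ for $Y>0$. It
remains to show that the potential for constant $\sigma=m$ has a unique
minimum in $m^2$. From (\ref{cdw}) and the $d_b$ term,
\begin{equation}\label{hom}
4\pi^2\frac{\partial\Omega}{\partial m^2}
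=\frac{\pi^2}{G_S}-\int_0^\Lambda dk\,(3eB+2k^2)\,\phi_C(E),\qquad
\phi_C(E)=\frac{\sinh(E/T)}{E\,[\cosh(E/T)+C]},
\end{equation}
where $C=\cosh(\mu/T)$.

The Taylor coefficients of $t(\cosh t+C)$, divided by those of $\sinh t$,
are $1+C,3,5,\dots$. For $C\le2$ this sequence does not decrease, so the
ratio of the two functions increases with $t$. Then $\phi_C$ decreases
strictly, $\Omega$ is strictly convex in $m^2$, and the minimum is unique.

For $C>2$ we have $\phi_C(E)<\phi_2(E)\le\phi_2(k)$. Moreover, $T\ge T_c$
means $\pi^2/G_S\ge3eB\int_0^\Lambda dk\,\phi_1(k)$. With
$\lambda=\Lambda/2T$, the right-hand side of (\ref{hom}) thus exceeds
\begin{equation}
\int_0^\Lambda\!dk\,\phi_2(k)\Big[\frac{3eB}{1+\cosh(k/T)}-2k^2\Big]
\ \ge\ \Big[\frac{3eB}{2}\,\frac{\tanh\lambda}{\lambda}-\frac{2\Lambda^2}{3}\Big]
\int_0^\Lambda\!dk\,\phi_2(k).
\end{equation}
The last step is Chebyshev's inequality: the mean of the product of two
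decreasing functions is at least the product of their means.

Now $H(\lambda)\le\kappa_S/3<\pi^2/(3G_S\Lambda^2)<1.54$. On the other
hand, $H(\lambda)-\ln\lambda$ decreases to $\ln(4e^{\gamma_E}/\pi)=0.8187\ldots$,
so that $H(2.1)>1.56$. Hence $\lambda<2.1$ and
$\tanh\lambda/\lambda>0.46>4/9$. For $eB>\Lambda^2$ the bracket on the right
is then positive, and the only minimum is $m=0$. No first order transition
occurs at $T\ge T_c$.

\subsection{Instability of the CSC phase at fixed cutoff}
\noindent
Let $\eta=0$ and $a=\Lambda-\mu>0$. To a constant $\Delta$ we add the spiral
$me^{-2i\mu z}$. After the rotation $R_\mu$ the LLL Hamiltonian has the form
(\ref{rot}), but the cutoff now reads $-\Lambda-\mu\le\Gamma p_3\le a$. The
mass term connects $\Gamma=1$ with $\Gamma=-1$, so it acts only for
$|p_3|\le a$, where both states are present. The other sectors cannot raise
$\Omega$. Therefore
\begin{equation}
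\Omega(m,\Delta)-\Omega(0,\Delta)\le\frac{m^2}{4G_S}-\frac{eB}{2\pi^2}
\Big[S_a(m^2)+2S_a(m^2+|\Delta|^2)-2S_a(|\Delta|^2)\Big].
\end{equation}
This is negative for small $m$ if (\ref{inst}) holds.

For $eB>\Lambda^2$, the gap equation of the CSC state is
$I_{\Lambda-\mu}(|\Delta|^2)+I_{\Lambda+\mu}(|\Delta|^2)=\kappa_D$. The
integrand of $I$ is smaller than $1/k$, so the two terms differ by less than
$2\,\mathrm{artanh}(\mu/\Lambda)$. It follows that
\begin{equation}
I_a(0)+2I_a(|\Delta|^2)\ge3I_a(|\Delta|^2)
>\frac32\kappa_D-3\,\mathrm{artanh}\frac{\mu}{\Lambda},
\end{equation}
and the last expression is at least $\kappa_S$ when (\ref{mustar}) holds.

\end{document}
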